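\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Co}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{L}}
\newcommand{\Cg}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lct}{\operatorname{lct}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Hilbert functions and birational boundedness]{Hilbert functions and birational boundedness of polarised varieties and their degenerations}
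\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a birational form of Matsusaka's big theorem for Weil divisors. Projective klt varieties with an ample Weil divisor of given Hilbert function are birationally bounded. So are log canonical Calabi-Yau pairs with a big Weil divisor of given Hilbert function, together with the components of all their locally stable Calabi-Yau degenerations. The bounds are explicit, and nothing is assumed about Cartier indices, minimal log discrepancies or coefficients.
\end{abstract}

\maketitle
The ground field is $\CC$.

\section{Introduction}

Degenerations of a bounded family of varieties need not be bounded: $\PP^2$ degenerates to $\PP(a^2,b^2,c^2)$ whenever $a^2+b^2+c^2=3abc$ \cite{HP10}. Jiao \cite{Jia23} proved that the components of locally stable degenerations of $\epsilon$-lc Fano pairs and of polarised log Calabi-Yau pairs are still birationally bounded. His proof compares a degeneration with a semistable model of a universal family, so it needs a moduli space of finite type for the general fiber and its boundary.

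In this paper we show that birational boundedness is forced by the Hilbert function alone. The first result involves no family at all.

\begin{thm}\label{main variety}
Fix a natural number $d$ and a function $h:\ZZ_{>0}\to\ZZ$. Then there is a natural number $m$ with the following property. Let $X$ be a normal projective variety of dimension $d$ and $L$ an integral Weil divisor with $h^0(X,kL)=h(k)$ for all $k>0$. Suppose either
\begin{enumerate}
\item $L$ is ample and $(X,\Delta)$ is klt for some $\QQ$-boundary $\Delta$, or
\item $L$ is big, and $(X,\Delta)$ is log canonical with $K_X+\Delta\sim_{\RR}0$ for some $\RR$-boundary $\Delta$.
\end{enumerate}
Then $|mL|$ defines a birational map, and these varieties $X$ are birationally bounded.
\end{thm}

Case (1) puts no positivity condition on $K_X$ or $-K_X$. Neither case bounds the singularities. For an ample Cartier divisor on a smooth variety, Matsusaka's big theorem gives boundedness \cite{Mat72}; see \cite{Mat86} for Cartier divisors on singular varieties. For Weil divisors, Birkar \cite{Bir19,Bir23} proves effective birationality when $X$ is $\epsilon$-lc, $L$ is nef and big, and $L-K_X$ is pseudo-effective. Hacon and Langer \cite{HL21} prove it for canonical models of foliated surfaces with given Hilbert function, where that function controls the index at the quotient singularities. In Theorem \ref{main variety} the index is unbounded, as the surfaces $\PP(a^2,b^2,c^2)$ show. They also show that the word ``birationally'' cannot be removed.

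The number $m$ depends only on the scale at which $h$ comes close to its leading term. We call $h$ \emph{$(d,v,r)$-regular} if
\begin{equation}\label{regular}
\frac23\cdot\frac{vk^d}{d!}\ \le\ h(k)\ \le\ \frac{vk^d}{d!}\qquad\text{for every positive multiple $k$ of $r$.}
\end{equation}
The Hilbert function of a big divisor on a $d$-fold is $(d,v,r)$-regular for some $v>0$ and $r$. Put
\[
\kappa_d=2(d+1)^{d+1},\qquad N_d=8d^2\kappa_d^{(d-1)^2}.
\]
In case (2) we can take $m=N_dr$. In case (1) the same holds once a dual function, determined by $h$, is also regular (Theorem \ref{effective}).

The second result treats reducible and non-reduced degenerations.

\begin{thm}\label{main degeneration}
Fix natural numbers $d,r$ and a real number $v>0$. Let $f:X\to C$ be a fibration of relative dimension $d$ over a smooth curve and $(X,\Delta)$ a log canonical pair with real coefficients. Suppose
\begin{itemize}
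\item $-(K_X+\Delta)$ is semi-ample over $C$, and
\item the generic fiber has an integral divisor with $(d,v,r)$-regular Hilbert function.
\end{itemize}
Let $0\in C$ be a closed point and $P$ a log canonical place of $(X,\Delta+\lct(X,\Delta;f^*0)f^*0)$ lying over $0$. Then $P$ is birationally bounded in terms of $d,v,r$. If $\mult_Pf^*0=1$, then $P$ is birational to a projective variety of degree at most $v(N_dr)^d$.
\end{thm}

The general fibers here need not be bounded. When they are, we get the following statement, in which the boundary is arbitrary. Combined with the boundedness theorems of \cite{Bir21,Bir23}, it contains both cases of \cite[Theorem 1.1]{Jia23}.

\begin{cor}\label{bounded fiber}
Fix a bounded family $\mathcal F$ of normal projective varieties. Let $(X,\Delta)\to C$ be a locally stable fibration over a smooth curve such that the general fiber of $X\to C$ is in $\mathcal F$ and $-(K_X+\Delta)$ is semi-ample over $C$. Then the irreducible components of its fibers are birationally bounded in terms of $\mathcal F$.
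\end{cor}

Since the hypothesis of Theorem \ref{main variety} is numerical, it survives any number of alternating degenerations and deformations. Call two Fano varieties \emph{deformation equivalent} if they are joined by a finite chain of locally stable morphisms $X\to C$ to smooth connected curves with $-K_X$ ample over $C$. The intermediate fibers may be reducible.

\begin{cor}\label{deformation class}
The normal varieties $X$ deformation equivalent to a given log canonical Fano variety are birationally bounded, and $|-mK_X|$ is birational for a uniform $m$. For the deformation class of $\PP^d$ one can take $m=2dN_d$.
\end{cor}

The proof follows the dimension $n(k)$ of the image of $|kL|$. Suppose $n(k)=n(qk)=n<d$. We divide the moving part of $|qkL|$ by $q$, round it, and use a vanishing theorem to produce sections of $(n+1)kL$. This bounds the degree of the moving part linearly in $q$. So $h(qk)$ grows at most like $q^n$, and $q$ is bounded.

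Comparing the growth of sections with the dimension and degree of the image goes back to Matsusaka \cite{Mat72}. Producing sections by vanishing for direct images is due to Koll\'ar \cite{Kol86}, and the rounding step is modelled on Shokurov's asymptotic saturation \cite{Sho03}. For degenerations we use the method of Ambro's adjunction theorem \cite{Amb03}, and we filter the section ring by a log canonical place, as is done for example in \cite{BL26}. The proofs use neither the minimal model program nor complements.

\section{Preliminary}

\subsection{Notations and basic definitions.} Our terminology is that of \cite{KM98} and \cite{Laz04}. Pairs and sub-pairs may have real coefficients. An integral divisor is a Weil divisor with integer coefficients. It need not be $\QQ$-Cartier, but an ample divisor is $\QQ$-Cartier by definition. We write $\Delta^{=1}$ and $\Delta^{>0}$ for the parts of $\Delta$ with coefficients $1$ and $>0$.

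The Hilbert function of a $\QQ$-divisor $L$ on a normal projective $d$-fold $X$ over a field is $h_L(k)=h^0(X,\lfloor kL\rfloor)$. We call $L$ big if $\limsup h_L(k)/k^d>0$. In that case some multiple of $L$ defines a birational map, by Kodaira's lemma. Moreover $d!\,h_L(k)/k^d$ has a positive limit $v_0$ along the multiples of some integer \cite{LM09,KK12}. So $h_L$ is $(d,\frac54v_0,r)$-regular for all sufficiently divisible $r$.

A fibration is a projective morphism $f:X\to C$ of normal quasi-projective varieties with $f_*\Co_X=\Co_C$ and positive relative dimension. A morphism $f:(X,\Delta)\to C$ to a smooth curve is locally stable if $(X,\Delta+f^*c)$ is semi-log canonical for all closed points $c\in C$.

A set of varieties is birationally bounded if its members are birational to fibers of one projective morphism of schemes of finite type. By the theory of Chow varieties, this holds if they are birational to projective varieties of bounded dimension and degree.

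We use the following theorem of Ambro and Fujino. In our applications $T$ is a smooth variety or a simple normal crossing (snc) divisor on one. The strata of $(T,\Theta)$ are the components of $T$ and the components of intersections of components of $T$ and of $\lfloor\Theta\rfloor$.

\begin{thm}[{\cite[Theorem 1.1]{Fuj16}, \cite{Amb03}}]\label{vanishing}
Let $(T,\Theta)$ be an snc pair with $\Theta$ an $\RR$-boundary. Let $g:T\to Z$ and $p:Z\to S$ be projective morphisms. Let $\Cl$ be a line bundle with $\Cl\sim_\RR K_T+\Theta+g^*H$, where $H$ is a $p$-ample $\RR$-divisor. Then for all $i\ge0$:
\begin{enumerate}
\item every associated point of $R^ig_*\Cl$ is the generic point of the image of a stratum of $(T,\Theta)$, and
\item $R^jp_*R^ig_*\Cl=0$ for $j>0$.
\end{enumerate}
\end{thm}

\subsection{The dual Hilbert function.} Let $L$ be an ample $\QQ$-divisor on a normal projective variety $X$ of dimension $d$. The function $k\mapsto\chi(X,\lfloor kL\rfloor)$ is a quasi-polynomial on $\ZZ$ with leading term $L^dk^d/d!$, and it agrees with $h_L(k)$ for $k\gg0$. Hence
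\[
h_L^*(k):=(-1)^d\chi(X,\lfloor -kL\rfloor)
\]
is determined by $h_L$ and has the same leading term. The punctured cone of $(X,L)$ is
\[
U(X,L)=\operatorname{Spec}_X\bigoplus_{k\in\ZZ}\Co_X(\lfloor kL\rfloor).
\]

\begin{lemma}\label{dual}
\begin{enumerate}
\item If $L$ is integral and $(X,\Delta)$ is klt for a $\QQ$-boundary $\Delta$, then $U(X,L)$ has rational singularities.
\item Suppose $U(X,L)$ has rational singularities. Let $\pi:Y\to X$ be a projective resolution such that $\pi^*L$ has snc support. Then
\[
h_L^*(k)=h^0(Y,K_Y+\lceil k\pi^*L\rceil)\qquad\text{for all }k>0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c$ with $cL$ Cartier. Then $U(X,L)$ is normal and finite over the $\mathbb G_m$-bundle $U(X,cL)$. If $L$ is integral, this finite map is \'etale over the smooth locus of $X$. So (1) follows from \cite[5.20, 5.22]{KM98}.

For (2), define $U(Y,\pi^*L)$ by the same formula. It is \'etale locally toric, so it has rational singularities. It is finite over $U(X,cL)\times_XY$, so the natural birational morphism $U(Y,\pi^*L)\to U(X,L)$ is proper. Its derived push-forward therefore takes the structure sheaf to the structure sheaf. Taking graded pieces gives
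\[
R\pi_*\Co_Y(\lfloor k\pi^*L\rfloor)=\Co_X(\lfloor kL\rfloor)\qquad\text{for all }k\in\ZZ.
\]
By Serre duality, $h_L^*(k)=\chi(Y,K_Y+\lceil k\pi^*L\rceil)$. Now apply Kawamata--Viehweg vanishing.
\end{proof}

\subsection{Diagonal quotients.} The next lemma is needed only for places of multiplicity greater than one.

\begin{lemma}\label{quotient}
Fix $s$ and $\delta$. Let $V\subset\mathbb G_m^s$ be a closed subvariety whose closure in $\PP^s$ has degree at most $\delta$, and $\Gamma\subset\mathbb G_m^s$ a finite subgroup preserving $V$. Then $V/\Gamma$ is birationally bounded in terms of $s,\delta$.
\end{lemma}

\begin{proof}
The set $V$ is cut out by the space $I$ of polynomials of degree $\le\delta$ vanishing on it. So the stabiliser $H$ of $V$ is the stabiliser of the line $\det I$ in an exterior power of a fixed representation of $\mathbb G_m^s$. The stabiliser of a line depends only on which weights occur in a generator. Thus there are finitely many possibilities for $H$, and hence for its subgroup $H_1=\Gamma H^\circ$.

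The variety $V/H_1$ is the image of $V$ under one of finitely many homomorphisms of tori, so it has bounded degree. The map $V/\Gamma\to V/H_1$ is a torsor under the torus $H_1/\Gamma$. By Hilbert's Theorem 90, $V/\Gamma$ is birational to the product of $V/H_1$ and a projective space.
\end{proof}

\section{Growth of graded linear series}

Let $F$ be the function field of a variety of dimension $d$. Let $U\subset F$ be a finite dimensional subspace containing $1$. On a sufficiently high smooth model $Y$, define an effective Cartier divisor $M_U$ by $U\cdot\Co_Y=\Co_Y(M_U)$. It is base point free and increases with $U$, and $M_{UU'}=M_U+M_{U'}$. Here $UU'$ is the span of all products.

\begin{defn}
A \emph{graded series} in $F$ is a sequence of finite dimensional subspaces $W_k\subset F$, $k\ge1$, such that $1\in W_1$, $W_kW_l\subset W_{k+l}$, and some $W_k$ generates the field $F$. We write $M_k=M_{W_k}$, and $n(k)$ for the transcendence degree of $\CC(W_k)$.

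A pair $(k,q)$ of natural numbers is \emph{stationary} if $1\le n(k)=n(qk)<d$. For such a pair put $n=n(k)$. Let $Z$ be the image of a high projective model of $F$ in $\PP(W_k)\times\PP(W_{qk})$, and let $A,B$ be the hyperplane classes of the two factors, restricted to $Z$.
\end{defn}

The spaces $W_k$ increase with $k$. For a stationary pair, $Z$ has dimension $n$, both $A$ and $B$ are base point free and big, and $A+B$ is ample.

\begin{lemma}\label{degree}
If $\dim W_k\le vk^d/d!$ for all $k$, then $M_k^d\le vk^d$ for all $k$.
\end{lemma}

\begin{proof}
Choose $i$ such that $W_i$ generates $F$. For $a\ge1$, the space $U=W_k^aW_i\subset W_{ak+i}$ defines a birational map. The Hilbert function of its image is $b\mapsto\dim U^b$. Hence
\[
(aM_k+M_i)^d=\lim_{b\to\infty}\frac{d!\dim U^b}{b^d}\le v(ak+i)^d.
\]
Divide by $a^d$ and let $a\to\infty$.
\end{proof}

\begin{prop}\label{growth}
Let $W_\bullet$ be a graded series such that $k\mapsto\dim W_k$ is $(d,v,1)$-regular. Suppose that every stationary pair $(k,q)$ satisfies
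\begin{equation}\label{saturation}
\frac1q\,B\cdot A^{n-1}\le\frac{v\,((d+1)k)^d}{d!}.
\end{equation}
Then $W_{N_d}$ defines a birational map onto a variety of degree at most $vN_d^d$.
\end{prop}

\begin{proof}
Put $u=v/d!$.

\emph{Step 1. Every stationary pair has $q<\kappa_d^{d-1}$.} A non-degenerate $n$-fold in $\PP^s$ has degree at least $s-n+1$. Since $n<d$, this gives
\[
\tfrac23uk^d\le\dim W_k\le A^n+n\le dA^n,\qquad \tfrac23u(qk)^d\le \dim W_{qk}\le dB^n.
\]
Let $\beta=B\cdot A^{n-1}$ and $c=\frac32d(d+1)^d<\kappa_d$. Then \eqref{saturation} says $d\beta\le cq\cdot\frac23uk^d$, so $\beta/A^n\le cq$. The Khovanskii--Teissier inequality \cite[Theorem 1.6.1]{Laz04} gives $B^n\le\beta(\beta/A^n)^{n-1}$. Therefore
\[
\tfrac23u(qk)^d\le d\beta\,(cq)^{n-1}\le\tfrac23uk^d(cq)^n.
\]
Hence $q\le q^{d-n}\le c^n<\kappa_d^{d-1}$.

\emph{Step 2. Generic finiteness.} We have $\dim W_2\ge\frac43u>\dim W_1\ge1$, so $n(2)\ge1$. By Step 1, if $1\le n(k)<d$ then $n(\kappa_d^{d-1}k)>n(k)$. So $n(k)=d$ for $k=2\kappa_d^{(d-1)^2}$. Fix this $k$, and put $m=4d^2k=N_d$.

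\emph{Step 3. Birationality.} Let $F'=\CC(W_m)$ and $e=[F:F']$. Choose algebraically independent $x_1,\dots,x_d\in W_k$. After subtracting constants, they are local coordinates at a general point of a model of $F'$. Let $\nu$ be the associated lexicographic valuation of $F'$, with values in $\ZZ^d$. The set $\nu(W_m\setminus0)$ has $\dim W_m$ elements.

The space $U=W_mW_k^d$ generates $F'$, and $\nu(U\setminus0)$ contains $\nu(W_m\setminus0)+\{0,1\}^d$. So the Okounkov body of $\bigoplus_bU^b$ contains $\dim W_m$ unit cubes with disjoint interiors. By \cite{LM09,KK12}, the degree of the image of the map defined by $U$ is $d!$ times the volume of this body. On a model of $F$ this map has degree $e$. As $U\subset W_{m+dk}$, Lemma \ref{degree} gives
\[
e\cdot\tfrac23vm^d\le e\cdot d!\dim W_m\le M_U^d\le v(m+dk)^d=vm^d\Big(1+\frac1{4d}\Big)^d<\tfrac43vm^d.
\]
Thus $e=1$. The degree bound is Lemma \ref{degree}.
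\end{proof}

\section{Sections of adjoint line bundles}

The two lemmas of this section are used to verify \eqref{saturation}. We write line bundles additively when convenient.

\begin{lemma}\label{sections}
Let $(T,\Theta)$ be a projective snc pair with $\Theta$ an $\RR$-boundary, and $g:T\to Z$ a morphism to an integral projective variety of dimension $n\ge1$. Let $A$ be a base point free and big Cartier divisor on $Z$, and $D$ a nef $\QQ$-Cartier divisor with $A+D$ ample. Let $\Cl$ be a line bundle on $T$ such that
\begin{itemize}
\item $\Cl\sim_\RR K_T+\Theta+g^*D$, and
\item $g_*\Cl$ is non-zero at the generic point of $Z$.
\end{itemize}
Then $h^0(T,\Cl+ng^*A)\ge D\cdot A^{n-1}$.
\end{lemma}

\begin{proof}
Put $\Cg=g_*\Cl$. We use induction on $n$.

Suppose $n=1$. Choose a Cartier divisor $E$ of degree $\lceil\deg D\rceil$ on $Z$. Since $\deg A\ge1$, the divisor $D+A-E$ is ample. So $H^1(Z,\Cg(A-E))=0$ by Theorem \ref{vanishing}, and
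\[
h^0(\Cg(A))\ge\chi(\Cg(A))=\chi(\Cg(A-E))+\operatorname{rank}\Cg\cdot\deg E\ge\deg D.
\]

Suppose $n\ge2$. Let $Z_1\in|A|$ be general and $T_1=g^{-1}(Z_1)$. By Bertini's theorem, $Z_1$ is integral and $(T_1,\Theta|_{T_1})$ is an snc pair. Put $\Cl_1=(\Cl+g^*A)|_{T_1}$, so that $\Cl_1\sim_\RR K_{T_1}+\Theta|_{T_1}+g^*D|_{T_1}$. Since $Z_1$ contains no associated point of $R^1g_*\Cl$, the sequence
\[
0\to\Cg\to\Cg(A)\to g_*\Cl_1\to0
\]
is exact. In particular $g_*\Cl_1=\Cg(A)|_{Z_1}$ has support $Z_1$. By Theorem \ref{vanishing}, $H^1(Z,\Cg((n-1)A))=0$. Twisting the sequence by $(n-1)A$ and using induction, we get
\[
h^0(T,\Cl+ng^*A)\ge h^0(T_1,\Cl_1+(n-1)g^*A)\ge D\cdot A^{n-1}.\qedhere
\]
\end{proof}

The second hypothesis of Lemma \ref{sections} is where log canonicity enters.

\begin{lemma}\label{rounding}
Let $Y$ be smooth, $\Delta_Y$ an $\RR$-divisor with coefficients $\le1$ and $K_Y+\Delta_Y\sim_\RR0$, and $D_Y\ge0$ a $\QQ$-divisor. Assume $\Supp\Delta_Y\cup\Supp D_Y$ is snc. Let $S$ be the sum of the components of $\Delta_Y^{=1}$ not contained in $\Supp D_Y$, and put
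\[
G=\lceil D_Y-\Delta_Y\rceil+S,\qquad \Theta=G-D_Y+\Delta_Y.
\]
Then
\begin{enumerate}
\item $\Theta$ is a boundary with snc support, $\lfloor\Theta\rfloor=S$, and $G\sim_\RR K_Y+\Theta+D_Y$,
\item $G$ is effective and has no common component with $S$, and
\item $G\le\lceil D_Y\rceil$ along every prime divisor whose coefficient in $\Delta_Y$ is $\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a component of $S$, the coefficients of $G$ and $\Theta$ are $0$ and $1$. Along any other prime divisor, $D_Y-\Delta_Y$ has a coefficient $a>-1$, and the coefficients of $G$ and $\Theta$ are $\lceil a\rceil\ge0$ and $\lceil a\rceil-a\in[0,1)$. All three statements follow.
\end{proof}

\section{Proof of Main Theorems}

We begin with an effective and more general form of Theorem \ref{main variety}.

\begin{thm}\label{effective}
Let $X$ be a normal projective variety of dimension $d$ and $L$ a $\QQ$-divisor such that $h_L$ is $(d,v,r)$-regular. Suppose either
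\begin{enumerate}
\item $L$ is ample, $U(X,L)$ has rational singularities, and $h_L^*$ is $(d,v,r)$-regular, or
\item $L$ is integral, and $(X,\Delta)$ is log canonical with $K_X+\Delta\sim_\RR0$ for some $\RR$-boundary $\Delta$.
\end{enumerate}
Then $|\lfloor N_drL\rfloor|$ maps $X$ birationally onto a variety of degree at most $v(N_dr)^d$.
\end{thm}

\begin{proof}
Replacing $L$ by $rL$ and $v$ by $vr^d$, we may assume $r=1$. In case (1), we will use the cone only through the formula of Lemma \ref{dual}(2), which is preserved by this replacement. Since $h_L(1)>0$, we may add a principal divisor to $L$ and assume $L\ge0$. Then $W_k=H^0(X,\lfloor kL\rfloor)$ is a graded series in $\CC(X)$. By Proposition \ref{growth}, it is enough to prove \eqref{saturation}.

Let $(k,q)$ be stationary. On a sufficiently high resolution $\pi:Y\to X$ we have a surjective morphism $g:Y\to Z$ with $M_k\sim g^*A$ and $M_{qk}\sim g^*B$. Put $D_Y=\frac1qM_{qk}$. In each case we will choose $\Delta_Y$ as in Lemma \ref{rounding}, taking $Y$ so that all divisors involved have snc support. The resulting divisor $G$ is effective, so $g_*\Co_Y(G)$ is generically non-zero. Lemma \ref{sections}, with $T=Y$ and $D=\frac1qB$, then gives
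\begin{equation}\label{lower}
\tfrac1qB\cdot A^{n-1}\le h^0(Y,G+nM_k).
\end{equation}

In case (2), let $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. We have $\pi_*M_k\le kL$ and $\pi_*D_Y\le kL$. As $L$ is integral and $\Delta\ge0$, Lemma \ref{rounding}(3) gives $\pi_*(G+nM_k)\le(n+1)kL$. So the right side of \eqref{lower} is at most $h_L((n+1)k)$, and \eqref{saturation} follows.

In case (1), fix a resolution $X'\to X$ on which the pullback $L'$ of $L$ has snc support. Since $h_L^*(1)>0$, Lemma \ref{dual} gives a rational $d$-form whose divisor $K_{X'}$ satisfies $K_{X'}+\lceil L'\rceil\ge0$. Let $H'$ be $\frac1c$ times a general member of $|cL'|$, for $c\ge2$ sufficiently divisible, and put
\[
\Delta'=-K_{X'}-L'+H'\ \le\ (\lceil L'\rceil-L')+H'.
\]
Then $(X',\Delta')$ is sub-klt and $K_{X'}+\Delta'\sim_\QQ0$. Take $Y$ over $X'$ and let $\Delta_Y$ be the crepant pullback of $\Delta'$. Thus $\Delta_Y=-K_Y-L_Y+H_Y$, where $K_Y$ is the divisor of the same form and $L_Y,H_Y$ are the pullbacks of $L',H'$. Here $S=0$, and both $M_k$ and $D_Y$ are $\le kL_Y$. Hence
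\[
G+nM_k=K_Y+\lceil D_Y+L_Y-H_Y+nM_k\rceil\le K_Y+\lceil((n+1)k+1)L_Y\rceil.
\]
By Lemma \ref{dual}, the right side of \eqref{lower} is at most $h_L^*((n+1)k+1)$. Since $(n+1)k+1\le(d+1)k$, we again get \eqref{saturation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main variety}]
We may assume that $h$ is the Hilbert function of some $(X,L)$ as in the statement. Then $h$ is $(d,v,r)$-regular for some $v,r$ depending only on $h$. In case (1), $h^*_L$ depends only on $h$ and has the same leading term, so we can choose $r$ to work for both functions. Now apply Lemma \ref{dual}(1) and Theorem \ref{effective}.
\end{proof}

We turn to degenerations. Consider the following setting.

\begin{itemize}
\item[$(*)$] $f:X\to C$ is a fibration of relative dimension $d$ over a smooth affine curve, with generic fiber $X_\eta$, and $t$ is a function on $C$ whose divisor is the point $0$. The sub-pair $(X,\Delta)$ is sub-log canonical, $K_X+\Delta\sim_\RR0$, and $\Delta|_{X_\eta}\ge0$. The divisor $P$ is a log canonical place of $(X,\Delta)$ with $\ord_Pt=1$. Finally, $L\ge0$ is an integral divisor on $X_\eta$ such that $h_L$ is $(d,v,1)$-regular.
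\end{itemize}

Define the $\Co_{C,0}$-modules
\[
\Lambda_k=\{s\in H^0(X_\eta,kL)\ |\ \ord_Ps\ge0\},
\]
and let $W_k$ be the image of $\Lambda_k$ in $\CC(P)$. Since $\ord_Pt=1$, we have $W_k=\Lambda_k/t\Lambda_k$.

\begin{lemma}\label{lattice}
The module $\Lambda_k$ is free of rank $h_L(k)$. The spaces $W_k$ form a graded series in $\CC(P)$ with $\dim W_k=h_L(k)$.
\end{lemma}

\begin{proof}
Let $Y\to X$ be a projective resolution on which $P$ is a divisor, $Y_0$ the fiber over $0$, and $H$ an ample divisor. Choose an effective horizontal divisor $R$ bounding the horizontal poles of all elements of $H^0(X_\eta,kL)$. For $0\ne s\in\Lambda_k$, let $V$ be the part of $\dv s$ supported on $Y_0$. For each component $E$ of $Y_0$ we have $\dv s\cdot E\cdot H^{d-1}=0$, so
\[
V\cdot E\cdot H^{d-1}\le R\cdot E\cdot H^{d-1}.
\]
Since $V\cdot Y_0\cdot H^{d-1}=0$, the numbers on the left are also bounded below independently of $s$. By Zariski's lemma, the kernel of this intersection form on divisors supported on $Y_0$ is $\RR Y_0$. So $V$ stays in a bounded set modulo $\RR Y_0$. As $\ord_Ps\ge0$, we get $V\ge-cY_0$ for an integer $c$ independent of $s$.

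Thus $\Lambda_k$ lies in the stalk at $0$ of the direct image of $\Co_Y(R+cY_0)$. So it is finitely generated, hence free, and it spans $H^0(X_\eta,kL)$.

Since $L$ is big, every function with $\ord_P=0$ is a ratio $s/s'$ with $s,s'\in H^0(X_\eta,kL)$ for some $k$. Multiplying both by a power of $t$ gives $\ord_Ps=\ord_Ps'=0$. So $W_k$ generates $\CC(P)$ for large $k$. The other properties of a graded series are clear.
\end{proof}

For each $k$ fix a basis of $\Lambda_k$ containing $1$, and let $U_k\subset\CC(X)$ be its $\CC$-span. On a high resolution $\pi:Y\to X$, the divisor $\widetilde M_k:=M_{U_k}$ is effective and base point free. It does not contain $P$, and $\widetilde M_k|_P=M_k$. On $X_\eta$ we have $\pi_*\widetilde M_k\le kL$.

\begin{prop}\label{place}
In the setting $(*)$, $W_{N_d}$ maps $P$ birationally onto a variety of degree at most $vN_d^d$.
\end{prop}

\begin{proof}
We verify \eqref{saturation} for a stationary pair $(k,q)$. On a high resolution $\pi:Y\to X$, the spaces $U_k$ and $U_{qk}$ define a projective morphism
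\[
\varphi:Y\to\PP(W_k)\times\PP(W_{qk})\times C
\]
with $\varphi(P)=Z\times\{0\}$, which we identify with $Z$. Let $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ and $D_Y=\frac1q\widetilde M_{qk}$. We may assume that $\varphi^{-1}(Z)$ is a divisor, and that its union with $\Supp\Delta_Y$ and $\Supp D_Y$ is snc.

Let $S,G,\Theta$ be as in Lemma \ref{rounding}. Let $T$ be the sum of the components of $S$ which $\varphi$ maps into $Z$, and let $g:T\to Z$ be the restriction of $\varphi$. Then $P\subset T$. By Lemma \ref{rounding}(2), the section $1$ of $\Co_Y(G)$ does not vanish along $P$. As $P$ dominates $Z$, the sheaf $g_*\Co_T(G)$ is generically non-zero. By adjunction,
\[
G|_T\sim_\RR K_T+(\Theta-T)|_T+\tfrac1qg^*B.
\]
Put $G'=G+n\widetilde M_k$. Lemma \ref{sections} gives
\begin{equation}\label{lower T}
\tfrac1qB\cdot A^{n-1}\le h^0(T,\Co_T(G')).
\end{equation}

Next we lift these sections to $Y$. We claim that no stratum of $(Y,\Theta-T)$ is mapped into $Z$. This is clear for $Y$. Any other stratum $V$ is a component of an intersection of components of $S-T$. If $V\subset\varphi^{-1}(Z)$, then $V$ lies in a component $E$ of $\varphi^{-1}(Z)$. By the snc condition, $E$ is one of the components of $S-T$ that cut out $V$. This contradicts the definition of $T$.

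We have
\[
G'-T\sim_\RR K_Y+(\Theta-T)+n\widetilde M_k+\tfrac1q\widetilde M_{qk},
\]
and the sum of the last two terms is the pullback by $\varphi$ of a class which is ample over $C$. By the claim and Theorem \ref{vanishing}(1), $R^1\varphi_*\Co_Y(G'-T)$ has no non-zero subsheaf supported on $Z$. So the sequence
\[
0\to\varphi_*\Co_Y(G'-T)\to\varphi_*\Co_Y(G')\to g_*\Co_T(G')\to0
\]
is exact. As $C$ is affine, Theorem \ref{vanishing}(2) shows that $H^0(Y,G')\to H^0(T,\Co_T(G'))$ is surjective.

The source of this map is a finitely generated torsion-free $\Co(C)$-module, and the target is killed by $t$. Therefore $h^0(T,\Co_T(G'))\le h^0(Y_\eta,G')$. By Lemma \ref{rounding}(3), $\pi_*G'\le(n+1)kL$ on $X_\eta$. Together with \eqref{lower T}, this gives $\frac1qB\cdot A^{n-1}\le h_L((n+1)k)$, which implies \eqref{saturation}. We conclude by Lemma \ref{lattice} and Proposition \ref{growth}.
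\end{proof}

\begin{proof}[Proof of Theorem \ref{main degeneration}]
Add $\lct(X,\Delta;f^*0)f^*0$ to $\Delta$ and shrink $C$ around $0$. Then add a general effective $\RR$-divisor which is $\RR$-linearly equivalent to $-(K_X+\Delta)$. The pair remains log canonical, $P$ remains a log canonical place, and $K_X+\Delta\sim_\RR0$. We may assume that $C$ is affine and that $0$ is the divisor of a function $t$. Let $L$ be the given divisor on $X_\eta$. As before, we may assume $r=1$ and $L\ge0$. Put $e=\ord_Pt$. If $e=1$, apply Proposition \ref{place}.

In general, let $C'\to C$ be the cyclic cover $\tau^e=t$. Let $X'$ be the normalisation of $X\times_CC'$, let $K_{X'}+\Delta'$ be the pullback of $K_X+\Delta$, and let $P'$ be a divisor over $X'$ lying above $P$. By the ramification formula \cite[5.20 and its proof]{KM98}, $(X',\Delta')$ is sub-log canonical and $P'$ is a log canonical place. At the generic point of $P$, the cover is obtained by taking an $e$-th root of a unit. So it is unramified there, and $\ord_{P'}\tau=1$. Thus $(*)$ holds for $X'\to C'$, $P'$ and the pullback of $L$. Let $W'_\bullet$ be the resulting graded series.

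Let $\Gamma$ be the stabiliser of $P'$ in the Galois group. Then $\CC(P)=\CC(P')^\Gamma$. Since $L$ comes from $X_\eta$, the cyclic group $\Gamma$ preserves $W'_{N_d}$. Choose a basis $1,x_1,\dots,x_s$ of eigenvectors. By Proposition \ref{place}, the $x_i$ map $P'$ birationally onto a subvariety $V\subset\mathbb G_m^s$, where both $s$ and $\deg V$ are at most $vN_d^d$. The group $\Gamma$ acts on $V$ through a finite subgroup of $\mathbb G_m^s$, and $P$ is birational to the quotient. Apply Lemma \ref{quotient}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded fiber}]
The members of $\mathcal F$ have very ample divisors with finitely many Hilbert functions. The geometric generic fiber is isomorphic, as a scheme, to a very general fiber, so it has such a divisor. This divisor is defined after a finite base change, which preserves local stability and the fibers \cite[Chapter 2]{Kol23}. Every component of a fiber $f^*0$ is a log canonical place of $(X,\Delta+f^*0)$ of multiplicity one. Apply Theorem \ref{main degeneration} to each of the finitely many Hilbert functions.
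\end{proof}

\begin{proof}[Proof of Corollary \ref{deformation class}]
In a locally stable family over a curve with zero boundary, the reflexive powers of the relative canonical sheaf commute with restriction to fibers \cite[Proposition 2.79]{Kol23}. So $\chi(X,-kK_X)$ is constant on a deformation class. On a log canonical Fano variety it equals $h^0(X,-kK_X)$ for $k>0$, by Kodaira vanishing for $\QQ$-Cartier Weil divisors \cite[Theorem 5.6.4]{Fuj17}. Apply Theorem \ref{main variety}(2) with $L=-K_X$ and a general $\Delta\sim_\QQ-K_X$.

For $\PP^d$ we have
\[
\frac{d!\,h(k)}{(d+1)^dk^d}=\prod_{i=1}^d\Big(1+\frac{i}{(d+1)k}\Big),
\]
which lies between $1$ and $\frac32$ when $k\ge2d$. So $h$ is $(d,\frac32(d+1)^d,2d)$-regular, and Theorem \ref{effective} gives $m=2dN_d$.
\end{proof}

\begin{rem}
Let $R$ be a finitely generated normal graded domain with $R_0=\CC$ and $\dim R\ge2$. Divide the degrees by their greatest common divisor. Then $R$ is the section ring of an ample $\QQ$-divisor $L$ on $X=\operatorname{Proj}R$, and $U(X,L)$ is the complement of the vertex in $\operatorname{Spec}R$ \cite{Dem88}. So Theorem \ref{effective}(1) shows that the varieties $\operatorname{Proj}R$ are birationally bounded when $R$ has a fixed Hilbert series and rational singularities away from the vertex. No bound on the number or the degrees of the generators is needed.
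\end{rem}

\begin{rem}
Some hypothesis on singularities is necessary, even for Fano surfaces. Let $X\subset\PP(1,1,1,e)$ be the cone over a smooth plane curve of degree $e$, and $L=\Co_X(1)$. Then $X$ is normal, $-K_X\sim3L$, and $h_L$ is the Hilbert function of a line on $\PP^2$. But $X$ is birationally ruled over a curve of genus $(e-1)(e-2)/2$.

The linear dependence on $r$ in Theorem \ref{effective} is optimal, and the Hilbert polynomial for divisible $k$ does not suffice there. Take $L=\frac1r(p_1+\dots+p_r)$ on $\PP^1$, with distinct points $p_i$ and $r\ge6$. For $r\mid k$ we have $h_L(k)=k+1$ and $h_L^*(k)=k-1$, so both functions are $(1,\frac54,r)$-regular. But $h_L(k)=1$ for $k<r$.

We do not know whether $h^0(X,kL)$ can be replaced by $\chi(X,kL)$ in Theorem \ref{main variety}(1).
\end{rem}

\section{Boundedness of the boundary}

When the index of the Calabi-Yau pair is fixed, the boundary can be bounded along with the variety. Compare \cite[Theorem 6.1]{Jia23}, which treats degenerations of $\epsilon$-lc Fano pairs.

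\begin{thm}\label{crepant}
Fix natural numbers $d,r,I$ and a real number $v>0$. Let $(P,\Delta_P)$ be either
\begin{enumerate}
\item the crepant pullback to a log resolution of a pair $(X,\Delta)$ as in Theorem \ref{effective}(2) with $I(K_X+\Delta)\sim0$, or
\item a place $P$ of multiplicity one as in Theorem \ref{main degeneration}, where $K_X+\Delta\sim_{\RR,C}0$ and $I(K_X+\Delta)\sim0$ on the generic fiber. Here $\Delta_P$ is defined by adjunction on a log resolution of $(X,\Delta+\lct(X,\Delta;f^*0)f^*0)$.
\end{enumerate}
Then $(P,\Delta_P)$ is crepant birational to a member of a bounded family of sub-pairs with finitely many coefficients. The family depends only on $d,r,I,v$.
\end{thm}

\begin{proof}
As in Section 5, assume $r=1$ and $L\ge0$. In case (2), assume that we are in the setting $(*)$, so that $\Delta_P=(\Delta_Y-P)|_P$ on a log resolution $Y$. Let $W_\bullet$ be the graded series in $\CC(P)$ used in Section 5. Put $m=N_d$ and $l=(d+1)m$. Passing to a higher model, we may assume that $M_m$ and $M_l$ are defined on $P$, and in case (2) that $\widetilde M_m$ is defined on $Y$. Write $M=M_m$.

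\emph{Step 1. We show that $H^0(P,\lceil-\Delta_P\rceil+(d+1)M)\subset W_l$.} In case (1), the push-forward of this divisor to $X$ is $\le lL$. In case (2), $\widetilde M_m$ is nef, and it is big over $C$ because $\widetilde M_m^d\cdot Y_0\ge M^d>0$. Kawamata--Viehweg vanishing gives $H^1(Y,\lceil-\Delta_Y\rceil+(d+1)\widetilde M_m)=0$. So every section in question lifts to
\[
H^0(Y,\lceil-\Delta_Y\rceil+P+(d+1)\widetilde M_m)\subset\Lambda_l.
\]

\emph{Step 2. We bound the degree of $\Delta_P^{>0}$.} Let $\Phi=\Delta_P+\lceil-\Delta_P\rceil$ be the fractional part of $\Delta_P$. Then $\lceil-\Delta_P\rceil\sim_\RR K_P+\Phi$. Let $\Sigma$ be the intersection of $d-1$ general members of $|M|$; it is a smooth connected curve. By Kawamata--Viehweg vanishing on the successive intersections, the space of sections in Step 1 surjects onto the sections of a line bundle on $\Sigma$ of degree
\[
\deg K_\Sigma+\Phi\cdot M^{d-1}+2M^d.
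\]
By Riemann--Roch, that space has dimension greater than $\Phi\cdot M^{d-1}$. Hence $\Phi\cdot M^{d-1}\le\dim W_l\le vl^d$, and the space contains some $s\ne0$.

Since $s\in W_l$, we have $\dv s+M_l\ge0$. Along $\Delta_P^{=1}$, the divisor $\lceil-\Delta_P\rceil$ has coefficient $-1$. As $M_l\ge(d+1)M$, it follows that $\dv s+M_l\ge\Delta_P^{=1}$. By Lemma \ref{degree},
\[
\Delta_P^{=1}\cdot M^{d-1}\le M_l\cdot M^{d-1}\le M_l^d\le vl^d.
\]
Since $\Delta_P^{>0}\le\Phi+\Delta_P^{=1}$, we obtain
\begin{equation}\label{boundary degree}
\Delta_P^{>0}\cdot M^{d-1}\le2vl^d.
\end{equation}

\emph{Step 3. The divisor $I\Delta_P$ is integral.} This is clear in case (1). In case (2), choose a rational function $\psi$ such that $I(K_Y+\Delta_Y)-\dv\psi$ is vertical. This difference is numerically trivial over $C$, so near $Y_0$ it equals $cY_0$ for some $c\in\RR$. Its coefficient along $P$ is an integer and $P$ has multiplicity one, so $c\in\ZZ$. Hence $I\Delta_Y$ is integral near $Y_0$.

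\emph{Step 4. We construct the bounded model.} The image $V$ of $P$ under $W_m$ is birational to $P$ and has bounded degree. By Noetherian induction, we can choose resolutions $\rho:V'\to V$ in a bounded family, together with their exceptional divisors and very ample divisors $H$. Let $(V',\Delta')$ be the sub-pair crepant birational to $(P,\Delta_P)$. Then $K_{V'}+\Delta'\equiv0$, and the coefficients of $\Delta'$ lie in $\frac1I\ZZ$ and are at most $1$.

By \eqref{boundary degree}, the images in $V$ of the non-exceptional components of $\Delta'^{>0}$ have total degree at most $2Ivl^d$. So they lie in a hypersurface of bounded degree not containing $V$. The remaining components are $\rho$-exceptional. Therefore $\Delta'^{>0}\cdot H^{d-1}$ is bounded. The effective divisor $\Delta'^{>0}-\Delta'$ is numerically equivalent to $K_{V'}+\Delta'^{>0}$, so its $H$-degree is bounded too. Thus $\Supp\Delta'$ has bounded degree, and the coefficients of $\Delta'$ lie in a finite set.
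\end{proof}

\end{document}
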